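\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Instantaneous Normal Mode Bound on Diffusion in Supercooled Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the instantaneous normal mode spectrum of a liquid limits its
mobility. For Langevin or Brownian dynamics, the diffusion constant, in
units of its free value, cannot exceed an explicitly weighted fraction of
unstable and nearly unstable modes. The same fraction bounds the mean
square displacement in Newtonian dynamics at all times. The results hold
for atoms and rigid molecules with any smooth potential, at any temperature
and system size. The bound is attained at every value of the diffusion
constant, and the spectrum alone gives no bound in the opposite direction.
We also show how to discard intrabasin modes without losing the inequality,
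and we obtain exact expressions for the Brownian diffusion constant as a
weighted count of soft modes and as an integral of negative curvature over
length scales.
\end{abstract}

\maketitle

The slowing down of a supercooled liquid is often explained by the geometry
of its potential energy surface (PES)~\cite{pes}. In this picture the
liquid is mobile while it finds directions that lead out of its current
basin, and such directions become rare near the critical temperature
$T_{MCT}$ of mode coupling theory (MCT)~\cite{mct}. The picture asserts a
relation between a long-time quantity, the diffusion constant $D$, and
static, local properties of the PES. It is natural to ask how much of this
relation follows from the equations of motion.

The instantaneous normal mode (INM) approach addresses the question through
the Hessian of the potential energy at equilibrium
configurations~\cite{inm}. Keyes and coworkers proposed that $D$ is
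proportional to the fraction $f_u$ of unstable modes. Such modes also occur
in solids, so they must be filtered~\cite{laird,gezelter}. La Nave
\emph{et al.}~\cite{lanave} found in simulations of water that $D$ is a
function of the fraction $f_{dw}$ of double-well modes, with a residue
$f_{dw}\approx0.007$ at $D=0$ that they attributed to intrabasin motion.
Other filters select center-of-mass, escape or delocalized
modes~\cite{filters}. These relations are empirical, and $f_{dw}$ does not
determine $D$ in harmonic disks~\cite{sollich}. The existing derivations
assume a hopping mechanism~\cite{inm} or replace the liquid by a random
energy model~\cite{rem}, and recent surveys leave the connection
open~\cite{surveys}. In this Letter we derive a relation between $D$ and
the unstable modes with no approximation to the dynamics or the PES, to our
knowledge for the first time. We obtain (i) a sharp upper bound on $D$ from
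the INM spectrum, (ii) a filter for intrabasin modes that provably
preserves the bound, and (iii) two exact formulas for the Brownian $D$.

We consider $N$ identical atoms ($n=3N$ degrees of freedom) or rigid
molecules such as water ($n=6N$) in a periodic box, with a smooth potential
energy $U$. The particle mass and $k_B$ are set to one, and
$\langle\cdot\rangle$ is the canonical average. Configuration space carries
the metric of the kinetic energy. The INM are the unit eigenvectors
$u_\alpha$ of the Hessian $H$ of $U$, with eigenvalues
$\lambda_\alpha$~\cite{note-setting}. Let $x_a$, $a=1,\dots,3N$, be the
unwrapped center-of-mass coordinates. Their gradients $e_a=\nabla x_a$ are
orthonormal. We write $\overline{F_a}=(3N)^{-1}\sum_a\langle F_a\rangle$,
so that the mean square displacement is
$\Delta^2(t)=\overline{[x_a(t)-x_a(0)]^2}$ and
$D=\lim_{t\to\infty}\Delta^2/2t$. Given a threshold $h>0$, we call a mode
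\emph{soft} if $\lambda_\alpha<h$, and define the weighted fraction of soft
modes
\begin{equation}
\Phi(h)=\frac1{3N}\Big\langle\sum_{\lambda_\alpha<h}
\Big(1-\frac{\lambda_\alpha}{h}\Big)^2\Big\rangle .
\label{phi}
\end{equation}

Our main result is that, for every $h>0$ and $t\ge0$, Newtonian dynamics
obeys
\begin{equation}
\Delta(t)\le 2\sqrt{T/h}+t\sqrt{T\,\Phi(h)} ,
\label{newton}
\end{equation}
while Langevin dynamics with any friction $\gamma>0$, and its overdamped
(Brownian) form, obey
\begin{equation}
\Delta(t)\le 2\sqrt{T/h}+\sqrt{2D_0\,\Phi(h)\,t} ,
\label{langevin}
\end{equation}
where $D_0=T/\gamma$ is the free diffusion constant. For these two
dynamics, therefore,
\begin{equation}
D\le D_0\,\inf_{h>0}\Phi(h).
\label{main}
\end{equation}
Weakly stable modes have to be counted along with the unstable ones, since
free particles diffuse with $H=0$. The essential point is that all modes
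above $h$ drop out, however strongly they are coupled to the soft
ones~\cite{note-moments}.

Equation~(\ref{main}) turns the proposed linear law into a rigorous
inequality. Let $\lambda_u$ be the root mean square of the negative
eigenvalues. Write the maximum of the normalized eigenvalue density on
$(0,2\lambda_u)$ as $bf_u/\lambda_u$, and take $h=2\lambda_u$. The unstable
modes then have mean weight at most $9/4$, and the weight of the stable
ones integrates to $h/3$. Apart from a term $1/N$ due to uniform
translations,
\begin{equation}
\frac{D}{D_0}\le\frac{n}{3N}\Big(\frac94+\frac{2b}{3}\Big)f_u .
\label{linear}
\end{equation}
The shape factor $b$ is of order one when the density peaks at $\lambda=0$
and its unstable side has a single scale.

The proof rests on a static decomposition of each coordinate into a caged
part and a slow part. We show that there are periodic functions $\chi_a$
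such that
\begin{equation}
x_a=\chi_a+\varphi_a,\qquad
\overline{\chi_a^2}\le \frac Th,\qquad
\overline{|\nabla\varphi_a|^2}\le\Phi(h).
\label{split}
\end{equation}
For a vector field $X$ let $\delta X=X\cdot\nabla U-T\,{\rm div}X$, so that
\begin{equation}
\langle f\,\delta X\rangle=T\langle X\cdot\nabla f\rangle
\label{parts}
\end{equation}
for periodic $f$. Let $L=T\nabla^2-\nabla U\cdot\nabla$, and on vector
fields let $A=-L+H+TR$. Here $R$ is the Ricci tensor of configuration
space, which vanishes for atoms and is nonnegative for rigid
molecules~\cite{note-ricci}. The operator $A$ is the Witten Laplacian, and
it satisfies the Bochner identity~\cite{note-bochner}
\begin{equation}
\langle Y\cdot AX\rangle=\frac1T\langle\delta Y\,\delta X\rangle
+\frac T2\langle{\rm curl}\,Y:{\rm curl}\,X\rangle ,
\label{bochner}
\end{equation}
where $({\rm curl}\,X)_{ij}=\nabla_iX_j-\nabla_jX_i$.

We first stiffen the soft modes. At each configuration set
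\[
K=\sum_{\lambda_\alpha<h}(h-\lambda_\alpha)\,u_\alpha u_\alpha^{\sf T},
\]
so that $K\ge0$ and $H+K\ge h$. Hansmann, Rose and Stollmann used this
device, and the analogue of $\Phi$, to bound the first Betti number of a
manifold~\cite{hrs}. Their bound contains the dimension and a heat kernel
norm. To obtain constants independent of $N$ we use instead a maximum
principle, as Helffer and Sj\"ostrand did for convex potentials~\cite{hs}.
Since $A+K\ge h$, the equations
\begin{equation}
(A+K)\,G_a=e_a
\label{G}
\end{equation}
have unique periodic solutions~\cite{note-regular}. Take constants $c_a$
with $\sum_ac_a^2=1$, and put $G=\sum_ac_aG_a$ and $e=\sum_ac_ae_a$. Then
$|e|=1$ and
\begin{align*}
\tfrac12L|G|^2&=T|\nabla G|^2+G\cdot(H+K+TR)G-G\cdot e\\
&\ge h|G|^2-|G| .
\end{align*}
At a maximum of $|G|^2$ the left side is nonpositive, so $|G|\le1/h$
everywhere. As the $c_a$ are arbitrary, at every configuration and for
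every mode
\begin{equation}
\sum_a(u_\alpha\cdot G_a)^2\le h^{-2}.
\label{pointwise}
\end{equation}

We now choose $\chi_a=\delta G_a$. Equations~(\ref{bochner}) and (\ref{G})
and $K\ge0$ give
\[
\langle\chi_a^2\rangle\le T\langle G_a\cdot AG_a\rangle
\le T\langle G_a\cdot e_a\rangle\le T/h ,
\]
which is the first inequality in (\ref{split}). The field
$Y=\nabla\varphi_a=e_a-\nabla\chi_a$ is periodic and has no curl. Hence
$\langle Y\cdot AG_a\rangle=\langle Y\cdot\nabla\chi_a\rangle$ by
(\ref{bochner}) and (\ref{parts}), and (\ref{G}) gives
\[
\langle Y\cdot KG_a\rangle=\langle Y\cdot(e_a-\nabla\chi_a)\rangle
=\langle|Y|^2\rangle .
\]
By the Schwarz inequality,
$\langle|\nabla\varphi_a|^2\rangle\le\langle|KG_a|^2\rangle$. Summing over
$a$ and using (\ref{pointwise}),
\[
\sum_a|KG_a|^2\le\sum_{\lambda_\alpha<h}\frac{(h-\lambda_\alpha)^2}{h^2},
\]
which completes the proof of (\ref{split}).

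The dynamics enters only at this stage. In equilibrium, $\chi_a$
contributes at most $2\sqrt{T/h}$ to $\Delta(t)$ by the triangle
inequality. It remains to bound the increment
$\xi=\varphi_a(t)-\varphi_a(0)=\int_0^tg\,dt'$, where
$g=v\cdot\nabla\varphi_a$ and $v$ is the velocity. Equipartition gives
$\langle g^2\rangle=T\langle|\nabla\varphi_a|^2\rangle$. Since
$\langle\xi^2\rangle\le t^2\langle g^2\rangle$, Eq.~(\ref{newton}) follows.

For Langevin dynamics we use forward and backward
martingales~\cite{lyons}. The generator is ${\cal J}+\gamma{\cal O}$, where
${\cal J}$ is the Liouville operator and
${\cal O}=T\nabla_v^2-v\cdot\nabla_v$. The time-reversed process has
generator $-{\cal J}+\gamma{\cal O}$. Since ${\cal O}g=-g$, the martingales
associated with $g$ in the two directions of time have final values
\[
M_\pm=\pm[g(t)-g(0)]-\int_0^t(\pm{\cal J}-\gamma)g\,dt' .
\]
By the It\^o isometry, each has mean square
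$2\gamma Tt\langle|\nabla\varphi_a|^2\rangle$. Their sum is $2\gamma\xi$,
so $\langle\xi^2\rangle\le2D_0t\langle|\nabla\varphi_a|^2\rangle$. Brownian
dynamics has generator $L/\gamma$ in both directions of time. There the
martingales $\pm\xi-\gamma^{-1}\int_0^tL\varphi_a\,dt'$ have mean square
$2D_0t\langle|\nabla\varphi_a|^2\rangle$ and differ by $2\xi$, which gives
the same estimate. This proves (\ref{langevin}) and (\ref{main}).

For Brownian dynamics the argument also yields an equality. The standard
variational formula~\cite{variational} states that
\begin{equation}
D/D_0=\overline{|W_a|^2},\qquad W_a=\nabla\psi_a ,
\label{var}
\end{equation}
where $\psi_a$ minimizes $\langle|\nabla\psi_a|^2\rangle$ among functions
with $\psi_a-x_a$ periodic. The minimizer obeys $\delta W_a=0$. Thus
$\langle|W_a|^2\rangle=\langle W_a\cdot e_a\rangle$ by (\ref{parts}), and
$\langle W_a\cdot AG_a\rangle=0$ by (\ref{bochner}). Inserting (\ref{G}),
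we find for every $h>0$
\begin{equation}
\frac D{D_0}=\frac1{3N}\Big\langle\sum_{\lambda_\alpha<h}
\Big(1-\frac{\lambda_\alpha}h\Big)w_\alpha\Big\rangle ,
\label{sumrule}
\end{equation}
with $w_\alpha=h\sum_a(u_\alpha\cdot W_a)(u_\alpha\cdot G_a)$. By
(\ref{pointwise}),
\[
|w_\alpha|\le r_\alpha\equiv
\Big[\sum_a(u_\alpha\cdot\nabla\psi_a)^2\Big]^{1/2}.
\]
Because $L\psi_a=0$, the function $\psi_a$ equals, up to a constant, the
mean of $x_a$ at late times for a given initial configuration. So
$r_\alpha$ measures how much a displacement along mode $\alpha$ changes the
eventual destination of the system. Equation~(\ref{sumrule}) is an exact
form of the idea behind the double-well criterion: $D$ is a weighted count
of the soft modes that change the destination. The weights, unlike $\Phi$,
are not local properties of the PES.

The bound (\ref{main}) is attained. Take $U=\sum_aV(x_a)$, where $V$ solves
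the Toda oscillator equation
\begin{equation}
V''=h\,(1-e^{V/T}).
\label{toda}
\end{equation}
All its solutions are periodic, and we denote the mean over a period by
$[\,\cdot\,]$. Equation~(\ref{toda}) gives $[e^{V/T}]=1$ and
$1-V''/h=e^{V/T}>0$, so that $\Phi(h)=1/[e^{-V/T}]$. This equals the exact
Brownian value~\cite{lifson}
\begin{equation}
D/D_0=\big([e^{V/T}]\,[e^{-V/T}]\big)^{-1}.
\label{lj}
\end{equation}
As the amplitude of $V$ grows, $D/D_0$ takes every value in
$(0,1]$~\cite{note-toda}. Hence no smaller function of $\inf_h\Phi$ can
replace the right side of (\ref{main}), even for strongly activated motion.
The coefficient of $t$ in (\ref{newton}) is also optimal. If a fraction $f$
of the coordinates is free and the rest move in deep Toda wells, then
$\Phi\to f$ while $\Delta\ge t\sqrt{Tf}$.

There is no converse. Take any one of these separable systems in a box of
$M$ periods, and add to one period of $V$ a smooth flat-topped bump of
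fixed shape and height $2T\ln M$. By (\ref{lj}), $D=O(1/M)$. The bump
affects a fraction $O(1/M)$ of the modes, whose eigenvalues are $O(\ln M)$.
As $M\to\infty$, the spectrum, $\Phi$, $f_u$ and $f_{dw}$ therefore tend to
their unperturbed values while $D\to0$. A law that relates $D$ to these
quantities continuously, and holds for every PES, can only be an upper
bound. Master curves such as that of Ref.~\cite{lanave} must rely on
further properties of the material.

We next remove spurious modes. Shoulders and intrabasin double
wells~\cite{gezelter} increase $\Phi$ without producing diffusion, and
simply omitting them from (\ref{phi}) would invalidate the proof. Instead
we smooth the PES over a length $\sqrt s$:
\begin{equation}
e^{-U_s(y)/T}=\int e^{-U/T-|x-y|^2/2s}.
\label{smooth}
\end{equation}
The integral runs over the unwrapped centers of mass $x$ and over any
orientations. It is the partition function of the liquid tethered by
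springs to the sites $y$, as in the Frenkel--Ladd method~\cite{ladd}.
Differentiating twice gives the Hessian $H_s=(T/s)(1-C/s)$, where $C(y)$ is
the covariance matrix of $x$ in the tethered liquid. Let $\sigma_\alpha^2$
be the eigenvalues of $C$, and write $h=(1-\theta)T/s$ with $\theta<1$. For
$U_s$, the fraction (\ref{phi}) becomes
\begin{equation}
\Phi_s(h)=\frac1{3N}\Big\langle\sum_{\sigma_\alpha^2>\theta s}
\Big(\frac{\sigma_\alpha^2/s-\theta}{1-\theta}\Big)^2\Big\rangle_s .
\label{phis}
\end{equation}
The average is over the Boltzmann distribution $p_s$ of $U_s$. It is
sampled by $y=x+\sqrt s\,z$, with $x$ in equilibrium and $z$ a standard
Gaussian vector.

Equations~(\ref{newton})--(\ref{main}) hold for the \emph{original} liquid
with $\Phi$ replaced by $\Phi_s$, for every $s>0$. To prove this, apply
(\ref{split}) to $U_s$ to obtain functions $\chi^s_a$, and let $\chi_a(x)$
be the mean of $\chi^s_a(x+\sqrt s\,z)$ over $z$. Then $\nabla\varphi_a$ is
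the corresponding mean of $\nabla\varphi^s_a$. Jensen's inequality gives
both bounds in (\ref{split}) with $\Phi_s$ in place of $\Phi$, and the
dynamical argument is unchanged. A direction now counts only if the
tethered liquid fluctuates along it by more than $\sqrt{\theta s}$,
whatever the energy profile on shorter scales.

A solvable case shows the effect of this filter. Add a ripple
$\epsilon\cos kx$ to a solution of (\ref{toda}) that has $D/D_0=d$, and let
$k\to\infty$ through values commensurate with the period. The ripple
creates narrow double wells everywhere, so $f_{dw}$ tends to a positive
constant that depends only on $\epsilon/T$. By (\ref{lj}),
$D/D_0\to d/I_0^2(\epsilon/T)$, where $I_0$ is the modified Bessel
function~\cite{zwanzig}. Thus $f_{dw}$ keeps a residue as $d\to0$, as it
does in water. The normalized Boltzmann weight, however, converges weakly
to that of the unrippled potential. At fixed $s$ the smoothed weights then
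converge with all their derivatives, and
$\lim_{s\to0}\lim_{k\to\infty}\Phi_s(h)=d$. The filtered bound has no
residue. It gives $D$ within the fixed factor $I_0^2(\epsilon/T)$, about
$1.6$ for $\epsilon=T$, however small $D$ is.

Our results also constrain the idea that unstable modes vanish at a
characteristic temperature, whether $T_{MCT}$ or
another~\cite{lanave,wang}. Here we take $N\to\infty$ before $t\to\infty$.
Evaluating (\ref{newton}) at $t_h=2/\sqrt{h\Phi}$ gives
\begin{equation}
\frac{\Delta^2(t_h)}{2t_h}\le4T\sqrt{\Phi(h)/h}.
\label{md}
\end{equation}
The right side bounds the Newtonian $D$ provided
$\Delta^2(t_h)\ge2Dt_h$, as happens when a cage plateau precedes diffusion.
The following statement needs no such proviso. Suppose that the unstable
modes make no contribution to $\Phi$ and that the stable ones follow the
Debye law, so that $\Phi(h)=O(h^{3/2})$. Choosing $h\propto t^{-4/5}$ in
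(\ref{newton}) gives $\Delta^2=O(t^{4/5})$, and hence $D=0$. For Langevin
dynamics it suffices that $\Phi(h)\to0$ as $h\to0$. Under these conditions
the disappearance of unstable modes stops all diffusion, including
activated hopping. A zero found by extrapolation, at a temperature where
$D>0$, must then describe a crossover or a subset of the modes, such as the
delocalized ones~\cite{filters}.

Finally, we turn to entropy, which Ref.~\cite{lanave} also found to be
correlated with the unstable modes. We consider Brownian atoms, and let
$d(s)$ be the value of $D/D_0$ in the potential $U_s$. The density $p_s$
obeys $\partial_sp_s=\frac12\nabla^2p_s$ and becomes uniform, so
$d(\infty)=1$. We differentiate (\ref{var}) along this flow, adapting a
method used for spectral gaps~\cite{flow}. The minimizer depends smoothly
on $s$ by elliptic regularity, and its variation drops out. With averages
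taken over $p_s$,
\begin{align*}
d'(s)&=\tfrac12\overline{\nabla^2|W_a|^2}
=\overline{|\nabla W_a|^2}+\overline{W_a\cdot\nabla\,{\rm div}W_a}\\
&=\overline{|\nabla W_a|^2}=-\overline{W_a\cdot H_sW_a}\,/\,T .
\end{align*}
The third equality uses (\ref{parts}) with $\delta W_a=0$, and the fourth
is $\langle W_a\cdot AW_a\rangle=0$. Dividing by $d(s)$ and integrating,
\begin{equation}
\ln\frac D{D_0}=\frac1T\int_0^\infty
\frac{\langle\sum_\alpha r_\alpha^2\lambda_\alpha\rangle_s}
{\langle\sum_\alpha r_\alpha^2\rangle_s}\,ds ,
\label{flow}
\end{equation}
where $\lambda_\alpha$ and $r_\alpha$ refer to $U_s$. The integrand is
never positive, because $d'\ge0$. The activation free energy $T\ln(D_0/D)$
is thus negative curvature accumulated over all length scales. Let
$-\Lambda(s)$ be the lowest eigenvalue of $H_s$ over all configurations.
Then the smoothed spectra bound $D$ from both sides:
\begin{equation}
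\exp\Big[-\frac1T\int_0^\infty\!\Lambda(s)\,ds\Big]\le\frac D{D_0}
\le\inf_{s,h}\Phi_s(h).
\label{bracket}
\end{equation}
The same spectra fix the excess entropy over the ideal gas. By de Bruijn's
identity~\cite{stam}, the entropy of $p_s$ grows at the rate
$\langle{\rm tr}H_s\rangle_s/2T$, so
\begin{equation}
S_{\rm ex}=-\frac1{2T}\int_0^\infty
\Big\langle\sum_\alpha\lambda_\alpha\Big\rangle_s\,ds .
\end{equation}
Diffusion and entropy are therefore two averages over one family of INM
spectra, which differ in the weights $r_\alpha^2$.

These results have limits. We have not derived the empirical linear
relation between $\ln f_{dw}$ and the configurational entropy. The lower
bound in (\ref{bracket}) involves a worst-case configuration and, unlike
the upper bound, may deteriorate with $N$. The unfiltered bound cannot be
tight in a liquid where $D/D_0$ is far below $f_u$, and we have not
evaluated $\Phi$ or $\Phi_s$ for a model of water. Both are equilibrium
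averages: $\Phi$ can be computed from existing INM spectra, and $\Phi_s$
from tethered Monte Carlo sampling. How closely $\inf\Phi_s$ follows $D$ on
cooling would show how much of the slowing down is enforced by the scarcity
of soft directions.

\begin{thebibliography}{99}

\bibitem{pes} M. Goldstein, J. Chem. Phys. {\bf 51}, 3728 (1969);
F. H. Stillinger and T. A. Weber, Phys. Rev. A {\bf 25}, 978 (1982).

\bibitem{mct} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids}
(Oxford University Press, 2009).

\bibitem{inm} B. Madan and T. Keyes, J. Chem. Phys. {\bf 98}, 3342 (1993);
R. M. Stratt, Acc. Chem. Res. {\bf 28}, 201 (1995);
T. Keyes, J. Phys. Chem. A {\bf 101}, 2921 (1997).

\bibitem{laird} S. D. Bembenek and B. B. Laird, Phys. Rev. Lett. {\bf 74},
936 (1995); F. Sciortino and P. Tartaglia, \emph{ibid.} {\bf 78}, 2385
(1997).

\bibitem{gezelter} J. D. Gezelter, E. Rabani, and B. J. Berne, J. Chem.
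Phys. {\bf 107}, 4618 (1997).

\bibitem{lanave} E. La Nave, A. Scala, F. W. Starr, F. Sciortino, and
H. E. Stanley, Phys. Rev. Lett. {\bf 84}, 4605 (2000);
arXiv:cond-mat/9908412.

\bibitem{filters} W.-X. Li and T. Keyes, J. Chem. Phys. {\bf 111}, 5503
(1999); E. La Nave, H. E. Stanley, and F. Sciortino, Phys. Rev. Lett.
{\bf 88}, 035501 (2002); V. I. Clapa, T. Kottos, and F. W. Starr, J. Chem.
Phys. {\bf 136}, 144504 (2012). For the unstable modes of saddles see
D. Coslovich, A. Ninarello, and L. Berthier, SciPost Phys. {\bf 7}, 077
(2019).

\bibitem{sollich} M. Pica Ciamarra and P. Sollich, arXiv:1508.04517.

\bibitem{rem} T. Keyes, Phys. Rev. E {\bf 62}, 7905 (2000);
arXiv:cond-mat/0005160.

\bibitem{surveys} S. Jin, X. Fan, and M. Baggioli, arXiv:2409.09965;
J. Moon, arXiv:2603.22266.

\bibitem{note-setting} Singular cores and cutoffs are understood to be
smoothed. No constant in our bounds depends on how this is done. For
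molecules all derivatives are covariant, so the spectrum does not depend on
the choice of angles. A Hessian computed in particular angular coordinates
can differ from $H$ by terms linear in the torques.

\bibitem{note-moments} For atoms, the trial function $x_a-\partial_aU/h$ in
(\ref{var}) gives an elementary bound of the form (\ref{phi}), with the sum
taken over \emph{all} modes. Its optimum is $1-m_1^2/m_2$, where $m_k$ is
the $k$th moment of the spectrum. That bound is never better than
(\ref{main}), and it stays of order one even for the spectrum of a harmonic
solid.

\bibitem{note-ricci} For a rigid body with principal moments $I_1,I_2,I_3$,
the principal Ricci curvatures are
$(I_1+I_2-I_3)(I_1+I_3-I_2)/(2I_1I_2I_3)$ and its cyclic permutations
[J. Milnor, Adv. Math. {\bf 21}, 293 (1976), Theorem 4.3]. They are
nonnegative because moments of inertia obey the triangle inequalities.
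Configuration space is a product of such factors and a flat torus.

\bibitem{note-bochner} Commuting derivatives gives
$\nabla_i\delta X=[(H+TR)X]_i+(\nabla_jU-T\nabla_j)\nabla_iX_j$. Multiply
by $Y_i$ and integrate by parts to get
$\langle\delta Y\delta X\rangle/T=\langle Y\cdot(H+TR)X\rangle
+T\langle\nabla_jY_i\nabla_iX_j\rangle$. The expression for
$\langle Y\cdot AX\rangle$ is the same, except that its last term is
$T\langle\nabla_jY_i\nabla_jX_i\rangle$. The difference is the curl term.

\bibitem{hrs} M. Hansmann, C. Rose, and P. Stollmann, arXiv:1810.12205,
building on K. D. Elworthy and S. Rosenberg, Invent. Math. {\bf 103}, 471
(1991).

\bibitem{hs} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349
(1994).

\bibitem{note-regular} $K$ is the positive part of the matrix $h-H$, so it
is Lipschitz even where eigenvalues cross. Elliptic regularity on the
compact configuration space puts $G_a$ in the Sobolev space $W^{3,p}$ for
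all finite $p$, and hence in $C^2$. This suffices for the maximum principle
and for (\ref{bochner}). In the martingale argument one approximates
$\chi_a$ in $C^1$ by smooth functions, since the final estimates involve
only $\chi_a$ and its gradient.

\bibitem{lyons} T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249
(1988). For the comparison of inertial and overdamped diffusion constants
see M. Hairer and G. A. Pavliotis, J. Stat. Phys. {\bf 131}, 175 (2008).

\bibitem{variational} H. Spohn, \emph{Large Scale Dynamics of Interacting
Particles} (Springer, 1991); G. A. Pavliotis and A. M. Stuart,
\emph{Multiscale Methods} (Springer, 2008).

\bibitem{lifson} S. Lifson and J. L. Jackson, J. Chem. Phys. {\bf 36}, 2410
(1962).

\bibitem{note-toda} Equation~(\ref{toda}) conserves
$E=V'^2/2+h(Te^{V/T}-V)$. The level curves are closed, and $E=hT$ gives
$V=0$ and $D=D_0$. Since $[V'^2]=-[VV'']\le h(V_{\max}-[V])$, averaging $E$
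over a period gives $E/h\le T+V_{\max}/2-3[V]/2$. As $E\to\infty$ we have
$V_{\max}=O(\ln E)$, so $[V]\to-\infty$. Jensen's inequality then gives
$D/D_0\le e^{[V]/T}\to0$. Intermediate values follow by continuity in $E$.

\bibitem{ladd} D. Frenkel and A. J. C. Ladd, J. Chem. Phys. {\bf 81}, 3188
(1984).

\bibitem{zwanzig} R. Zwanzig, Proc. Natl. Acad. Sci. USA {\bf 85}, 2029
(1988).

\bibitem{wang} Z.-L. Wang, J. F. Douglas, M. Baggioli, Z.-Y. Sun, and
W.-S. Xu, arXiv:2610.39098.

\bibitem{flow} B. Klartag and E. Putterman, arXiv:2107.09496;
R. Bauerschmidt, T. Bodineau, and B. Dagallier, arXiv:2307.07619. The
covariance formula for $H_s$ is standard in this literature, and the lower
bound in (\ref{bracket}) is the analogue for $D$ of the multiscale
Bakry--\'Emery criterion reviewed in the second paper.

\bibitem{stam} A. J. Stam, Inf. Control {\bf 2}, 101 (1959).

\end{thebibliography}
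\end{document}
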